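\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\te}{\theta}
\newcommand{\bte}{\boldsymbol{\theta}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Singularity of deformed half-sided inclusions]{A short proof of singularity for deformed half-sided modular inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

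\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Lechner and Scotford that the warped convolution deformations $\N_\kappa\subset\M_\kappa$, $\kappa>0$, of a second quantization half-sided modular inclusion have trivial relative commutant. An operator $A$ commuting with a deformed half-line field acts on a single particle of large negative rapidity by adding that particle to $A\Om$, with a phase fixed by the deformation. The left and right fields prescribe opposite phases, and these are compatible only if $A$ is a multiple of the identity.
\end{abstract}

\maketitle

\section{Introduction}

In algebraic quantum field theory, a chiral model on the real line can be specified by the von Neumann algebra $\M$ of a half-line, together with translations and a vacuum vector $\Om$. The algebra $\N$ of the half-line shifted by one unit then forms a half-sided modular inclusion $\N\subset\M$ \cite{Bor,Wie}, and the observables of the unit interval make up the relative commutant $\N'\cap\M$. If $\Om$ is cyclic for this algebra, one obtains a conformal net on the circle \cite{GLW}. At the other extreme, the inclusion may be singular, $\N'\cap\M=\Cl1$, and then there are no local observables.

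The first singular examples are due to Longo, Tanimoto and Ueda \cite{LTU}, who used free products. Lechner and Scotford \cite{LS} then showed that warped convolution \cite{GL,BLS} turns a second quantization inclusion into a singular one for every value $\kappa>0$ of the deformation parameter. Their proof places the vacuum projection in an algebra at infinity. It computes scaling limits of arbitrary field polynomials by sorting Wick contractions into four types, and transfers these limits to bounded operators by means of smooth elements, modular theory and energy bounds. Further singular inclusions were found by Correa da Silva and Lechner \cite{CL} among twisted Araki-Woods algebras. They assume a twist of norm less than one, which excludes the unitary twists underlying \cite{LS}.

The purpose of this article is to prove the theorem of \cite{LS} directly. We take $A\in\N_\kappa'\cap\M_\kappa$ and commute it with one field operator at a time. This gives two asymptotic formulas for the action of $A$ on a one-particle vector shifted to large negative rapidity, one from each half-line. Subtracting them shows that $A\Om$ has no $n$-particle component with $n\geq1$. The analytic input is the compactness of Hilbert-Schmidt operators and one integration by parts. No Wick expansion, algebra at infinity or modular theory is needed, and since $n$ is fixed throughout, no estimate has to be uniform in the particle number.

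Several ingredients come from earlier work. The use of dilations and the integration by parts are taken from \cite{LS}. That local operators are constrained by the scattering phase at large rapidity was observed by Bostelmann, Lechner and Morsella \cite{BLM}, who showed that such operators are even when the phase tends to $-1$. Commuting $A$ with a single field is a familiar step in the study of form factors \cite{L08}. Our contribution is to replace the operator limits of \cite{LS} by the comparison of two vectors.

In Section~\ref{sec:setting} we define the inclusions and state the result (Theorem~\ref{thm:main}). The proof is given in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} contains some consequences and remarks.

\section{Half-sided inclusions from deformed second quantization}\label{sec:setting}

\subsection{Standard and singular inclusions}

\begin{definition}
Let $\M$ be a von Neumann algebra with a cyclic and separating unit vector $\Om$, and let $T$ be a strongly continuous unitary one-parameter group with positive generator that fixes $\Om$. One calls $(\M,T,\Om)$ a \emph{one-dimensional Borchers triple} if $T(x)\M T(-x)\subset\M$ for $x\geq0$. With $\N:=T(1)\M T(-1)$, the inclusion $\N\subset\M$ is \emph{standard} if $\Om$ is cyclic for $\N'\cap\M$, and \emph{singular} if $\N'\cap\M=\Cl1$.
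\end{definition}

The inclusion $\N\subset\M$ is half-sided modular by Borchers' theorem \cite{Bor}. This explains the terminology but will not be used.

\subsection{Definition of the inclusions}

Scalar products are antilinear in the first entry. On $\Hil_1=L^2(\Rl,d\te)$ we consider translations and dilations,
\[
 (T_1(x)\psi)(\te)=e^{ixe^\te}\psi(\te),\qquad \psi^t(\te):=\psi(\te+t),
\]
which satisfy $(T_1(x)\psi)^t=T_1(e^tx)\psi^t$. A real subspace $K\subset\Hil_1$ is called \emph{cyclic} if $K+iK$ is dense. With $\mathbb H^2$ the Hardy space of the strip $0<\Im\zeta<\pi$, let
\[
 H=\{h\in\mathbb H^2:\ h(\te+i\pi)=\overline{h(\te)}\ \text{a.e.}\},\qquad H'=\{\overline h:\ h\in H\}.
\]
Then $(T_1,H)$ is the irreducible standard pair \cite[Sect.~4]{LL}. We use the well-known facts that $H$ and $H'$ are cyclic and that $\Im\langle h',h\rangle=0$ for $h\in H$, $h'\in H'$.

Both spaces are evidently dilation invariant. Moreover, $H$ is invariant under multiplication by any entire function $F$ that is bounded on the strip and satisfies $F(\te+i\pi)=\overline{F(\te)}$ for real $\te$. In particular,
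\begin{equation}\label{eq:halfsided}
 T_1(x)H\subset H,\qquad T_1(-x)H'\subset H',\qquad x\geq0.
\end{equation}

Let $\Hil=\bigoplus_{n\geq0}\Hil_n$ be the Bose Fock space over $\Hil_1$, so that $\Hil_n$ consists of the symmetric functions in $L^2(\Rl^n)$. We write $\Om$ for its vacuum, $\D$ for the vectors of finite particle number, $\Psi_n$ for the component of $\Psi$ in $\Hil_n$, and $T(x)$ for the second quantization of $T_1(x)$. For $\bte=(\te_1,\ldots,\te_n)$ set
\[
 u(\te,\bte):=\sum_{k=1}^n\sinh(\te-\te_k).
\]
Given $\kappa\in\Rl$ and $\psi\in\Hil_1$, the deformed annihilation and creation operators \cite{GL} are defined on $\D$ by $a_\kappa(\psi)\Om=0$ and\footnote{The arXiv version of \cite{LS} prints \eqref{eq:a} with the opposite sign in the exponent, which amounts to relabelling $\kappa\to-\kappa$. For $H$ as above, the sign chosen here is the one for which Prop.~\ref{prop:known}~b), stated in \cite{LS} for $\kappa\geq0$, holds in that range. Our argument is insensitive to this convention, since Prop.~\ref{prop:irreducible} covers both signs.}
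\begin{align}
 (a_\kappa(\psi)\Xi)(\bte)&=\sqrt{n+1}\int d\te\,\overline{\psi(\te)}\,e^{-i\kappa u(\te,\bte)}\,\Xi(\te,\bte),\label{eq:a}\\
 (a_\kappa^*(\psi)\Phi)(\te_0,\ldots,\te_n)&=\frac1{\sqrt{n+1}}\sum_{j=0}^n\psi(\te_j)\,e^{i\kappa u(\te_j,\hat\bte_j)}\,\Phi(\hat\bte_j).\label{eq:astar}
\end{align}
Here $\Xi\in\Hil_{n+1}$, $\Phi\in\Hil_n$, and $\hat\bte_j$ is $(\te_0,\ldots,\te_n)$ with $\te_j$ omitted. As maps between $\Hil_n$ and $\Hil_{n+1}$, these operators are mutually adjoint and have norm at most $\sqrt{n+1}\,\|\psi\|$. Hence every vector in $\D$ is entire analytic for
\[
 \varphi_\kappa(\psi):=a_\kappa^*(\psi)+a_\kappa(\psi),
\]
and this operator is essentially selfadjoint by Nelson's theorem. We denote its closure by the same symbol. For a real subspace $K\subset\Hil_1$ put
\[
 \R_\kappa(K):=\{e^{i\varphi_\kappa(h)}:h\in K\}''.
\]
By \eqref{eq:a} and \eqref{eq:astar}, $T(x)\R_\kappa(K)T(-x)=\R_\kappa(T_1(x)K)$. The algebras studied in \cite{LS} are
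\[
 \M_\kappa:=\R_\kappa(H),\qquad \N_\kappa:=T(1)\M_\kappa T(-1)=\R_\kappa(T_1(1)H),\qquad\kappa\geq0.
\]

The next two facts belong to the construction of the model \cite{GL,L12} and are also the starting point of \cite{LS}. We include their verification for completeness.

\begin{proposition}\label{prop:known}\leavevmode
\begin{enumerate}
 \item[a)] If $\kappa\in\Rl$ and $K$ is cyclic, then $\Om$ is cyclic for $\R_\kappa(K)$.
 \item[b)] If $\kappa\geq0$, then $\R_\kappa(H)$ commutes with $\R_{-\kappa}(H')$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Suppose that $\overline{\R_\kappa(K)\Om}$ contains $\Hil_0,\ldots,\Hil_n$. For $h\in K$ and $\Phi\in\Hil_n$ it then contains $\varphi_\kappa(h)\Phi$, and therefore $a_\kappa^*(h)\Phi$. If $\Xi\in\Hil_{n+1}$ is orthogonal to all these vectors, then $e^{-i\kappa u}\,\Xi\in\Hil_1\otimes\Hil_n$ is orthogonal to all $h\otimes\Phi$ by \eqref{eq:a}, so $\Xi=0$. The claim follows by induction.

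b) Let $h\in H$, $h'\in H'$ and $\Phi\in\Hil_n$. Since $\sinh$ is odd, \eqref{eq:a} gives $[a_{-\kappa}(h'),a_\kappa(h)]=0$. For the same reason, the terms $j\geq1$ of \eqref{eq:astar} contribute exactly $a_\kappa^*(h)a_{-\kappa}(h')\Phi$ to $a_{-\kappa}(h')a_\kappa^*(h)\Phi$. The term $j=0$ multiplies $\Phi(\bte)$ by $\langle h',F_{\bte}h\rangle$, where $F_{\bte}(\te)=e^{2i\kappa u(\te,\bte)}$. Together with the adjoint relations, this yields
\[
 \big([\varphi_{-\kappa}(h'),\varphi_\kappa(h)]\Phi\big)(\bte)=2i\,\Im\langle h',F_{\bte}h\rangle\,\Phi(\bte).
\]
For $\kappa\geq0$ we have $|F_{\bte}|\leq1$ on the strip and $F_{\bte}(\te+i\pi)=\overline{F_{\bte}(\te)}$. Thus $F_{\bte}h\in H$, and the fields commute on $\D$. A product of $m$ of these fields maps $\Phi$ to a vector of norm at most $c^m\sqrt{(n+m)!}$, with $c$ independent of $m\geq1$. So the double power series of $e^{i\varphi_\kappa(h)}e^{i\varphi_{-\kappa}(h')}\Phi$ converges absolutely, and the unitaries commute as well.
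\end{proof}

It follows that $\Om$ is cyclic for $\M_\kappa$ and $\M_\kappa'$. In view of \eqref{eq:halfsided}, $(\M_\kappa,T,\Om)$ is therefore a one-dimensional Borchers triple for each $\kappa\geq0$. The result to be proved is \cite[Thm.~4.3]{LS}:

\begin{theorem}[Lechner and Scotford]\label{thm:main}
The inclusion $\N_\kappa\subset\M_\kappa$ is standard for $\kappa=0$ and singular for every $\kappa>0$.
\end{theorem}

\section{Analysis of the relative commutants}\label{sec:proof}

Call a real subspace $K\subset\Hil_1$ \emph{admissible} if it is cyclic and $h^t\in K$ for all $h\in K$, $t\geq0$. The spaces $H$ and $H'$ are admissible. So is $T_1(1)H$, because for $h\in H$ and $t\geq0$ we have, by \eqref{eq:halfsided},
\[
 (T_1(1)h)^t=T_1(1)\,T_1(e^t-1)h^t\in T_1(1)H.
\]

We proceed in two steps. The first describes how an operator in $\R_\kappa(K)'$ acts on dilated one-particle vectors. The point is that the resulting formula depends on $\kappa$ but not on $K$.

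\begin{lemma}\label{lem:action}
Let $\kappa\in\Rl$, let $K$ be admissible, and let $A\in\R_\kappa(K)'$ and $\Psi:=A\Om$. Then for all $n\geq0$ and all $\psi\in\Hil_1$,
\begin{equation}\label{eq:action}
 \lim_{t\to\infty}\big\|(A\psi^t)_{n+1}-a_\kappa^*(\psi^t)\Psi_n\big\|=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $h\in K$ and $\Xi\in\Hil_{n+1}$. Differentiating
\[
 \langle\Xi,Ae^{is\varphi_\kappa(h)}\Om\rangle=\langle e^{-is\varphi_\kappa(h)}\Xi,\Psi\rangle
\]
at $s=0$ gives $\langle\Xi,Ah\rangle=\langle\varphi_\kappa(h)\Xi,\Psi\rangle$. As $\Xi$ is arbitrary, this means
\begin{equation}\label{eq:exact}
 (Ah)_{n+1}-a_\kappa^*(h)\Psi_n=a_\kappa(h)\Psi_{n+2}.
\end{equation}
By \eqref{eq:a}, the right hand side is the image of $\overline h$ under the integral operator with square integrable kernel $\sqrt{n+2}\,e^{-i\kappa u}\Psi_{n+2}$, and this operator is compact. Now replace $h$ by $h^t\in K$. Since $h^t\to0$ weakly as $t\to\infty$, the right hand side of \eqref{eq:exact} tends to zero in norm. This proves \eqref{eq:action} for $\psi\in K$.

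The vector in \eqref{eq:action} is complex linear in $\psi$, and its norm is at most $(1+\sqrt{n+1})\|A\|\|\psi\|$ for all $t$. Hence \eqref{eq:action} extends to the closure of $K+iK$, which is $\Hil_1$.
\end{proof}

The second step shows that creation operators with different deformation parameters stay apart in this limit. Let $\chi$ be the characteristic function of $[-1,0]$, so that $\chi^t$ is that of $I_t:=[-t-1,-t]$.

\begin{lemma}\label{lem:apart}
Let $\kappa\neq\la$ be real, $n\geq1$, and $\Phi\in\Hil_n$. Then
\[
 \liminf_{t\to\infty}\big\|a_\kappa^*(\chi^t)\Phi-a_\la^*(\chi^t)\Phi\big\|^2\geq\frac2{n+1}\|\Phi\|^2.
\]
\end{lemma}

\begin{proof}
Put $\mu=\kappa-\la$. On the set $I_t\times(-t,\infty)^n$, only the term $j=0$ of \eqref{eq:astar} is present for $\psi=\chi^t$. Integrating over this set only, and using $|e^{i\kappa u}-e^{i\la u}|^2=2-2\cos\mu u$, we get
\begin{equation}\label{eq:lower}
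 \big\|a_\kappa^*(\chi^t)\Phi-a_\la^*(\chi^t)\Phi\big\|^2\geq\frac2{n+1}\int_{(-t,\infty)^n}d\bte\,|\Phi(\bte)|^2\big(1-c_t(\bte)\big),
\end{equation}
where $c_t(\bte):=\int_{I_t}d\te\,\cos\mu u(\te,\bte)\in[-1,1]$.

Fix $\bte$ and denote $\te$-derivatives by primes. We have $|u''|\leq u'$ and, since $n\geq1$, also $u'\geq\cosh(\te-\te_1)$. For $t>-\te_1$, integration by parts therefore gives
\[
 |c_t(\bte)|=\left|\Big[\frac{\sin\mu u}{\mu u'}\Big]_{-t-1}^{-t}+\int_{I_t}d\te\,\frac{u''\sin\mu u}{\mu\,(u')^2}\right|\leq\frac3{|\mu|\cosh(t+\te_1)}.
\]
Thus $c_t\to0$ pointwise. By dominated convergence, the integral in \eqref{eq:lower} tends to $\|\Phi\|^2$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
If $\kappa\neq\la$ are real and $K,L$ are admissible, then
\[
 \R_\kappa(K)'\cap\R_\la(L)'=\Cl1.
\]
\end{proposition}

\begin{proof}
Let $A$ lie in the intersection, $\Psi=A\Om$, and $n\geq1$. By Lemma~\ref{lem:action}, the distance from $(A\chi^t)_{n+1}$ to each of $a_\kappa^*(\chi^t)\Psi_n$ and $a_\la^*(\chi^t)\Psi_n$ tends to zero. So the distance between these two vectors tends to zero, and Lemma~\ref{lem:apart} forces $\Psi_n=0$. Hence $A\Om\in\Cl\Om$. By Prop.~\ref{prop:known}~a), $\Om$ separates $\R_\kappa(K)'$, so $A\in\Cl1$.
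\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\kappa>0$, Prop.~\ref{prop:known}~b) and Prop.~\ref{prop:irreducible} give
\[
 \N_\kappa'\cap\M_\kappa\subset\R_\kappa(T_1(1)H)'\cap\R_{-\kappa}(H')'=\Cl1.
\]

The case $\kappa=0$ is well known and follows from the usual Reeh-Schlieder argument. Let $K=H\cap T_1(1)H'$. Then $\R_0(K)\subset\N_0'\cap\M_0$ by Prop.~\ref{prop:known}~b) and translation covariance. By part a), it suffices to show that $K$ is cyclic. The entire function
\[
 g(\zeta)=ie^{-\zeta}\big(e^{ie^\zeta/4}-1\big)^2
\]
is bounded by $4e^{-|\Re\zeta|}$ on the strip, and for real $\te$ it satisfies
\[
 g(\te+i\pi)=\overline{g(\te)}=-(T_1(-\tfrac12)g)(\te).
\]
Thus $g\in H\cap T_1(\frac12)H'$, and \eqref{eq:halfsided} gives $T_1(x)g\in K$ for $0\leq x\leq\frac12$. If $\psi$ is orthogonal to $K$, then
\[
 x\longmapsto\langle\psi,T_1(x)g\rangle=\int d\te\,\overline{\psi(\te)}\,g(\te)\,e^{ixe^\te}
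\]
vanishes on $[0,\frac12]$. This function is continuous on the closed upper half plane and analytic in its interior, so it vanishes identically. Injectivity of the Fourier transform, in the variable $e^\te$, yields $\overline\psi g=0$. As $g$ has only countably many zeros, $\psi=0$.
\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

The inclusions of \cite{LS} are singular because the two half-line fields attach different phases to a particle of large negative rapidity. Since Prop.~\ref{prop:irreducible} only requires two different parameters, it also compares different members of the family. Applying it with $K=L=H$, and with $K=L=H'$ and parameters $-\kappa,-\la$, we obtain
\[
 \M_\kappa\vee\M_\la=\B(\Hil),\qquad\M_\kappa\cap\M_\la=\Cl1\qquad(\kappa,\la\geq0,\ \kappa\neq\la).
\]

The explicit form of the deformation plays no role in Lemma~\ref{lem:action}. If the phases $e^{\pm i\kappa\sinh\te}$ of the two fields are replaced by a measurable function $R(\te)$ of modulus one and its conjugate, the factor $2-2\cos\mu u$ in Lemma~\ref{lem:apart} becomes $|1-\prod_kR(\te-\te_k)^2|^2$. When $R(\te)^2\to-1$ as $\te\to-\infty$, the argument then removes the odd components of $A\Om$, in agreement with \cite{BLM}. When $R(\te)^2\to1$, it gives no information. It also does not decide whether the two-dimensional deformed model has observables in double cones, because boosts do not map a spacelike translate of the wedge into itself.

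\end{document}
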